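\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\vhi}{\varphi}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hdim}{dim_H}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Hausdorff measure for divergence in a product space]
{Hausdorff measure and rates of escape for divergent trajectories on a product space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Cheung proved that the divergent trajectories of the diagonal flow on $(\SL(2,\R)/\SL(2,\Z))^n$, $n\ge2$, fill a set of Hausdorff dimension $3n-\frac12$. We compute the Hausdorff measure of this set for every gauge function, and we determine how the size of the set depends on the rate of escape. In particular, the trajectories whose squared systole is eventually at most $\theta/\sqrt t$ have infinite $(3n-\frac12)$-dimensional measure if $\theta\ge\theta_n$ and zero measure if $\theta<\theta_n$, for an explicit constant $\theta_n$. We also give a Hensley-type expansion for the dimension of the set of trajectories that avoid a large compact set.
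\end{abstract}
\maketitle

\section{Introduction}
Let $X=\SL(2,\R)/\SL(2,\Z)$ be the space of unimodular lattices in the plane. Fix $n\ge2$ and let $\vhi_n$ be the flow on $X^n$ that applies $g_t=\diag(e^{t/2},e^{-t/2})$ in every factor. For $\Lambda=(\Lambda_1,\dots,\Lambda_n)\in X^n$ put
$$\Delta(\Lambda)=\min_j\ \min_{v\in\Lambda_j-\{0\}}\|v\|_\infty^2 .$$
By Mahler's criterion, the set of points with divergent forward trajectory is
$$D(\vhi_n)=\{\Lambda:\Delta(g_t\Lambda)\to0\text{ as }t\to\infty\}.$$
Cheung \cite{Ch} proved that, for any Riemannian metric, $D(\vhi_n)$ has Hausdorff dimension
$$d:=3n-\tfrac12 .$$

Our first result gives the Hausdorff measure $\cH^f$ of this set for every \emph{gauge} $f$, that is, every positive nondecreasing function with $f(0+)=0$.

\begin{theorem}\label{thm:gauge}
If $\limsup_{r\to0}\log f(r)/\log r>d$, then $\cH^f(D(\vhi_n))=0$. For every other gauge, and in particular for $f(r)=r^d$, the set $D(\vhi_n)$ is not $\sigma$-finite for $\cH^f$.
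\end{theorem}

Finer structure appears when the speed of escape is prescribed. A \emph{rate} is a positive, continuous, nonincreasing function $\delta(t)$, defined for large $t$. Let
$$D_n(\delta)=\{\Lambda:\Delta(g_t\Lambda)\le\delta(t)\text{ for all large }t\},\qquad \kappa=\frac{6(n-1)}{\pi^2}.$$
The $d$-dimensional measure disappears at a precise rate.

\begin{theorem}\label{thm:threshold}
Let
$$\theta_n=\frac1\kappa\min_{y>0}\frac{\sqrt{y/8}}{1-e^{-y}}=\frac{0.911\ldots}{n-1}.$$
Then $\cH^d(D_n(\theta/\sqrt t))$ is zero for $0<\theta<\theta_n$ and infinite for $\theta\ge\theta_n$.
\end{theorem}

On both sides of this threshold we find the critical gauge. Below, monotonicity is required only for large $t$, and $\int^t$ starts from any fixed large number.

\begin{theorem}\label{thm:rates}
Let $\delta$ be a rate tending to zero. Define $S$ and $\beta_*$ in the following three cases.
\begin{enumerate}
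\item[(a)] If $\sqrt t\,\delta(t)$ is nondecreasing and tends to infinity, let $S(t)=\kappa\int^t\delta$ and $\beta_*=1$.
\item[(b)] If $\sqrt t\,\delta(t)\to\theta\in(0,\infty)$, let $S(t)=\sqrt t$ and
$$\beta_*=\max_{y\in\R}\left(2\kappa\theta(1-e^{-y})-\frac{y}{4\kappa\theta(1-e^{-y})}\right).$$
\item[(c)] If $M(t)=-\log(\sqrt t\,\delta(t))$ is nondecreasing and tends to infinity, and $M(t)/t$ is nonincreasing and tends to zero, let $S(t)=(2\int^tM)^{1/2}$ and $\beta_*=-1$.
\end{enumerate}
For $f_\beta(r)=r^de^{-\beta S(\log(1/r))}$, the measure $\cH^{f_\beta}(D_n(\delta))$ is infinite if $\beta<\beta_*$ and zero if $\beta>\beta_*$.
\end{theorem}

For example, if $\delta(t)=t^{-a}$, then $\beta_*S(t)$ is asymptotic to $\kappa t^{1-a}/(1-a)$ for $0<a<\frac12$, and to $-\sqrt{(2a-1)t\log t}$ for $a>\frac12$. All the sets in Theorem~\ref{thm:rates} have dimension $d$. At the two ends of the range of rates the dimension itself changes.

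\begin{theorem}\label{thm:ends}
\textup{(i)} For constant $\delta$, both the Hausdorff and the packing dimension of $D_n(\delta)$ are, as $\delta\to0$,
$$3n-\frac12+(n-1)\left(\frac{6}{\pi^2}\,\delta-\frac{72}{\pi^4}\,\delta^2\log\frac1\delta\right)+O(\delta^2).$$
\textup{(ii)} For $0<\omega\le\frac13$,
$$\Hdim D_n(e^{-\omega t})=3n-\tfrac12(1-\omega)\left(\sqrt\omega+\sqrt{1+\omega}\right)^2,$$
and for $\frac13\le\omega<1$ the dimension is $3n-1$.
\end{theorem}

We do not decide the borderline case $\beta=\beta_*$ of Theorem~\ref{thm:rates}, except in the instance given by Theorem~\ref{thm:threshold}.

Cheung's formula was extended to products of hyperbolic manifolds by L.~Yang \cite{Ya}, and to products of higher dimensional spaces of lattices, with unequal speeds, by An, Guan, Marnat and Shi \cite{AGMS}. Guan and Wu \cite{GW} consider cone actions on such products. These works concern dimension. So does the variational principle of Das, Fishman, Simmons and Urba\'nski \cite{DFSU}, on which the lower bounds of \cite{AGMS} rest, and dimension cannot distinguish the rates in Theorem~\ref{thm:rates}. Theorem~\ref{thm:ends}(ii) is of the same kind as the results on uniform exponents in \cite{BCC} and \cite{DFSU}. We include it to complete the range of rates.

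For constant $\delta$, Cheung \cite[\S6]{Ch} bounded the excess dimension from above by $16\delta+O(\delta^2)$ for $n=2$ and by $O(\sqrt\delta)$ for $n>2$. (His parameter agrees with ours up to a bounded factor.) Theorem~\ref{thm:ends}(i) shows that the true order is $\delta$ for all $n$, and gives two terms. The same constants occur in Hensley's expansion \cite{He}
$$1-\frac{6}{\pi^2N}-\frac{72\log N}{\pi^4N^2}+O(N^{-2})$$
for the dimension of the set of numbers with partial quotients at most $N$. For the related problem of Dirichlet improvable vectors, the excess dimension was studied by Cheung and Chevallier \cite{CC}, and its order of magnitude was found by B.~Yang and Zhu \cite{YZ}.

As in \cite{Ch}, we view a divergent trajectory as a relay: when one coordinate is about to leave the cusp, another must already be there. Our chains are a variant of Cheung's self-similar coverings. Inserting an auxiliary weight in the contraction inequality is a device also used in \cite{YZ}, as is gaining dimension by letting the durations vary. The constants come from counting the handovers asymptotically and comparing the result with the saving obtained by covering a long excursion at its peak. Heuristically, the relay survives only if durations of order $1/\delta$ are allowed. By time $t$ this produces about $e^{\kappa\delta t}$ choices, while an excursion of duration $\ell$ costs a factor $e^{-\ell/4}$. The two effects balance when $\delta$ is of order $t^{-1/2}$.

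\textit{Outline.}
In \S\ref{S:Endpt} we pass to subsets of $\R^n$, and \S\ref{S:Farey} contains the counting lemmas. The lower bounds are proved in \S\ref{S:Lower}. Coverings by chains are set up in \S\ref{S:Chains} and applied in \S\ref{S:Upper}, where we also deduce Theorem~\ref{thm:gauge}.

\section{Endpoints of trajectories}\label{S:Endpt}
Throughout, $s=n-\frac12$, $L=-\log\delta$, fractions $p/q$ are reduced with $q>0$, and $\R^n$ has the sup metric. Derivatives of locally Lipschitz functions are taken almost everywhere. When $\delta$ is constant, implied constants do not depend on it unless we say so.

For a rate $\delta$, let $E(\delta)$ be the set of $\bx\in\R^n$ such that for every large $T$ there are an index $j$ and a fraction $p/q$ with
\begin{equation}\label{eq:E}
q\le\delta(T)e^{T/2},\qquad |qx_j-p|\le e^{-T/2}.
\end{equation}
Let $h_x$ be the matrix sending $(p,q)$ to $(p-qx,q)$, and define a rate $\delta^*$ by $\delta^*(t+L(t))=\delta(t)$. The substitution $T=t+L(t)$ shows that
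$$(h_{x_1}\Z^2,\dots,h_{x_n}\Z^2)\in D_n(\delta)\iff\bx\in E(\delta^*).$$

Let $P$ be the group of lower triangular matrices in $\SL(2,\R)$ with diagonal $(\alpha,\alpha^{-1})$, $\alpha>0$, and let $P_\eta$ be the subset where $|\log\alpha|<\eta/2$. The map
$$\Pi:P^n\times\R^n\to X^n,\qquad \Pi(\mathbf u,\bx)=(u_jh_{x_j}\Z^2)_j,$$
is a local diffeomorphism. Let $\cV\subset X^n$ be the set where some $\Lambda_j$ has a nonzero vertical vector. It is a countable union of hypersurfaces.

\begin{lemma}\label{lem:reduce}
For every $\eta>0$,
$$\Pi\big(P_\eta^n\times E((e^{-\eta}\delta)^*)\big)\subset D_n(\delta)\subset\Pi\big(P_\eta^n\times E((e^{\eta}\delta)^*)\big)\cup\cV.$$
\end{lemma}
\begin{proof}
If $u\in P_\eta$, then $g_tug_{-t}$ and its inverse have operator norm less than $e^{\eta/2}$ for large $t$. So it suffices to show that a lattice with no vertical vector has the form $uh_x\Z^2$ with $u\in P_\eta$. Such a lattice has primitive vectors $v$ with arbitrarily small nonzero first coordinate. If $v,w$ is a basis, all the vectors $w+kv$ are primitive, so one of them has first coordinate $\alpha$ with $|\log\alpha|<\eta/2$. Complete it to a positively oriented basis. The matrix of this basis factors as required.
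\end{proof}

\textbf{Reduction to $\R^n$.}
The gauges in Theorems~\ref{thm:threshold}--\ref{thm:ends} satisfy $f(2r)=O(f(r))$. For such a gauge on $\R^n$, if $\cH^f(E)=0$, then $P^n\times E$ is null for $r^{2n}f(r)$. If $E$ carries a nonzero measure giving mass $o(f(r))$ to cubes of side $r$, then $P^n_\eta\times E$ has infinite measure for $r^{2n}f(r)$, by the mass distribution principle. Bounds for packing dimension also pass to the product.

It remains to compare $(e^{\pm\eta}\delta)^*$ with $\delta$. For constant $\delta$ we take $\eta=\delta$, which does not affect the expansion in Theorem~\ref{thm:ends}(i). In Theorem~\ref{thm:rates} we have $T/t\to1$. Hence in cases (a) and (b) the rates $(e^{\pm\eta}\delta)^*$ eventually lie between $e^{-2\eta}\delta$ and $e^{2\eta}\delta$. In case (c) they lie between the rates obtained on replacing $M$ by $(1\pm\eta)M$. In case (b), $\beta_*$ is continuous in $\theta$, and we may assume $\delta(T)=\theta/\sqrt T$. Finally, for $\delta(t)=e^{-\omega t}$ the two rates are constant multiples of $e^{-\gamma T}$, where $\gamma=\omega/(1+\omega)$.

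It therefore suffices to prove Theorems~\ref{thm:rates} and \ref{thm:ends}(i) for $E(\delta)$, with $s$ in place of $d$, and to prove that
\begin{equation}\label{eq:exp}
\Hdim E(e^{-\gamma T})=n-\chi,\qquad\chi=\frac{1-2\gamma}{2(1-\sqrt\gamma)^2},\qquad 0<\gamma<\tfrac14 .
\end{equation}
The range $\frac13\le\omega<1$ of Theorem~\ref{thm:ends}(ii) then follows by monotonicity, since $\cV\subset D_n(e^{-\omega t})$. The case $\theta=\theta_n$ of Theorem~\ref{thm:threshold} needs a separate argument, given in \S\ref{ss:critical}.

\section{Encoding via Farey intervals}\label{S:Farey}
A \emph{Farey interval} is a closed interval $I$ whose endpoints are fractions with denominators $c_1\le c_2$ and whose length is $|I|=1/(c_1c_2)$. Its \emph{height} is $c(I)=c_2$, and it is \emph{balanced} if $c_1\ge c_2/2$. Its interior rationals correspond to coprime pairs $k_1,k_2\ge1$, and have denominators $k_1c_1+k_2c_2$. An endpoint $e\ne p/q$ satisfies $|qe-p|\ge1/c(I)$. Consequently
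\begin{equation}\label{eq:outside}
y\in I,\ p/q\notin I\quad\Longrightarrow\quad|qy-p|\ge1/c(I),
\end{equation}
and if $p/q$ is interior to $I$, then $I$ contains $\{y:|qy-p|\le1/c(I)\}$.

\textbf{Counting rationals.}
Let $N_I(Q)$ be the sum of $1/q$ over all $p/q\in I$ with $q\le Q$.

\begin{lemma}\label{lem:count}
Put $Y=Q/c(I)$. If $Y\ge1$, then
$$N_I(Q)=\frac6{\pi^2}Q|I|\big(1+O(Y^{-1/2})\big),$$
whether or not the endpoints are counted. If $I$ is balanced, then for all $Q>0$ we have $N_I(Q)\le\frac6{\pi^2}Q|I|\rho(Y)$, where $C_0$ is an absolute constant and
$$\rho(Y)=1+C_0Y^{-1/2}\quad(Y\ge\tfrac12),\qquad\rho(Y)=0\quad(Y<\tfrac12).$$
\end{lemma}
\begin{proof}
The number of pairs $k_1,k_2\ge1$ with $k_1c_1+k_2c_2\le u$ is zero for $u<c_2$, and is $\frac12u^2|I|+O(u/c_1)$ for $u\ge c_2$. By M\"obius inversion, for $u\ge c_2$ the number of coprime pairs is
$$\frac3{\pi^2}u^2|I|+O\Big(\frac u{c_1}\log\frac{2u}{c_2}\Big).$$
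Partial summation gives $N_I(Q)=\frac6{\pi^2}Q|I|+O(c_1^{-1}(1+\log Y)^2)$, and the endpoints contribute at most $2/c_1$. Since $1/c_1=Q|I|/Y$, the first claim follows. If $Y<1$ only the endpoints can contribute, and if $I$ is balanced and $Y<\frac12$ they do not.
\end{proof}

Given a small $\delta$ and a number $c$, call $p/q$ \emph{admissible} for $(I,c)$ if it is interior to $I$ and $\delta^2c<q\le(1-\delta)\delta c$. If $Y=\delta c/c(I)\ge2$, then Lemma~\ref{lem:count} gives
\begin{equation}\label{eq:adm}
\sum_{p/q\text{ admissible}}\frac1q=\frac6{\pi^2}\,\delta c|I|\big(1+O(\delta+Y^{-1/2})\big).
\end{equation}
Here the terms with $q\le\delta^2c$ are bounded by $N_I(\max(\delta^2c,c(I)))$.

\textbf{Cells.}
On each side of $p/q$, the fractions $p'/q'$ with $|pq'-p'q|=1$ have denominators running through a residue class modulo $q$. Two consecutive ones bound a Farey interval, which we call a \emph{cell at} $p/q$. A cell of height $c'$ has length $1/(c'(c'-q))$, and consists of the points $y$ on its side of $p/q$ with
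\begin{equation}\label{eq:cell}
1/c'\le|qy-p|\le1/(c'-q).
\end{equation}
The cells at $p/q$ cover the set $0<|qy-p|\le1/q$.

\begin{lemma}\label{lem:cells}
Let $\delta$ be small and $q\le\delta c$. To a cell $I'$ at $p/q$ of height $c'$ attach the number $\tau=2\log(c'/c)$. Let $J\subset(0,\infty)$ be an interval of length at least $1$, and let $\phi>0$ be a function on $J$ whose logarithm is $2$-Lipschitz. Then
$$\sum_{I':\ \tau\in J}c'|I'|\,\phi(\tau)=\frac{1+O(\delta)}q\int_J\phi .$$
\end{lemma}
\begin{proof}
On one side of $p/q$, the gap between a value $\tau>0$ and the preceding value is
$$2\log\frac{c'}{c'-q}=(1+O(\delta))\,2qc'|I'|=O(\delta).$$
Thus $2q$ times the sum over this side is a Riemann sum of mesh $O(\delta)$. The function $\phi$ varies by a factor $1+O(\delta)$ over each gap, and the ends of $J$ contribute $O(\delta\sup\phi)=O(\delta\int_J\phi)$. Now add the two sides.
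\end{proof}

\textit{Remark.} Fix $\alpha>0$, and regard $\alpha^2p/q$ as a fraction with numerator $\alpha p$ and denominator $q/\alpha$. All the statements above remain true for these rescaled fractions, with the same constants.

\textbf{Boxes.}
A \emph{box} is a product $\nu=I_1\times\dots\times I_n$ of Farey intervals. Its \emph{height} is $c=c(\nu)=\max c(I_j)$ and its \emph{time} is $T=2\log c$. Every side has length at least $e^{-T}$. When a box is given, $\delta$, $L$ and other functions of time are evaluated at $T$ unless another argument is shown.

Both bounds use two auxiliary functions of time: a function $\Phi$ with $|\Phi'|\le1$, and a cutoff $\ell$ with values in $[1,\infty]$. We put
$$v(\nu)=\vol(\nu)\,e^{T/2-\Phi(T)},\qquad Z(T)=\kappa\delta(T)\int_0^{\ell(T)}e^{\Phi(T)-\Phi(T+\tau)}\,d\tau .$$
Up to a constant, $v(\nu)$ is the cost of covering $\nu$ by cubes of side $e^{-T}$ for the gauge $r^se^{-\Phi(\log(1/r))}$.

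\section{Lower bound calculation}\label{S:Lower}
\subsection{A tree of boxes}\label{ss:tree}
Assume that $\delta$ is small, $0\le L'\le\frac1{50}$ and $7L+1\le\ell<\infty$. For $c=e^{T/2}$ let
$$A(c)=\{y\in\R:|qy-p|<1/c\text{ for some }p/q\text{ with }q\le\delta c\}.$$
The fraction $p/q$ is determined by $y$, because distinct fractions satisfy
\begin{equation}\label{eq:det}
1\le q'|qy-p|+q|q'y-p'|.
\end{equation}

If $c(I)\le c$, cut $I$ at all fractions of denominator at most $c$. The pieces are Farey intervals whose two denominators have sum greater than $c$. Let $\cF(I,c)$ be the family of pieces with both denominators greater than $\delta c$. Its members have length between $c^{-2}$ and $2/(\delta c^2)$, and they miss $A(c)$ by \eqref{eq:outside}. A discarded piece has an endpoint with $q\le\delta c$ and has length at most $2/(qc)$. So the discarded length is at most
\begin{equation}\label{eq:discard}
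4N_I(\delta c)/c=O(\delta|I|),\quad\text{if $I$ is balanced or }c(I)\le\delta c .
\end{equation}

Call a box $\nu$ \emph{good} if one side $I_i$ is balanced of height $c$ and the others have height at most $\delta^3c$. Then $I_i$ misses $A(c)$. A \emph{cluster} of $\nu$ is obtained as follows.
\begin{itemize}
\item Choose $j\ne i$ and a fraction $p/q$ admissible for $(I_j,c)$, and replace $I_j$ by $\{y:|qy-p|\le1/c\}$.
\item For each $k\ne i,j$, replace $I_k$ by a member of $\cF(I_k,c)$.
\end{itemize}
The clusters lie in $\nu$. They have disjoint interiors, since at an interior point of a cluster $x_j$ is the only coordinate in $A(c)$. Their sides have lengths between $e^{-T}$ and $2e^{-T+2L}$.

A \emph{child} of $\nu$ is obtained by replacing the $j$th side of a cluster by a cell at $p/q$ with $7L\le\tau\le\ell$. It lies in that cluster and has time $T+\tau$. It is good, because $3L(T+\tau)\le3(\tau/7+\tau/50)\le\tau/2$. By \eqref{eq:adm} with $Y\ge\delta^{-2}$, together with \eqref{eq:discard} and Lemma~\ref{lem:cells},
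\begin{equation}\label{eq:children}
\sum_{\nu'\text{ child of }\nu}v(\nu')=(1+O(\delta))\,v(\nu)\,\kappa\delta\int_{7L}^{\ell}e^{\Phi(T)-\Phi(T+\tau)}\,d\tau .
\end{equation}

We grow a tree from the good box $[\frac1c,\frac1{c-1}]\times[0,1]^{n-1}$, with $c$ large. Every infinite branch shrinks to a point $\bx$, and we claim that $\bx\in E(\delta)$. Let $c_k$ be the successive heights, let $\delta_k$ be the corresponding values of $\delta$, and let $p_k/q_k$ be the fraction chosen at height $c_k$. Then $q_{k-1}\le\delta_kc_k$, so that
$$q_k\le(1-\delta_k)\delta_kc_k\le\delta_k(c_k-q_{k-1}).$$
Now $\delta(T)$ is nonincreasing and $\delta(T)e^{T/2}$ is increasing. With \eqref{eq:cell}, this shows that $p_k/q_k$ solves \eqref{eq:E} whenever $c_k-q_{k-1}\le e^{T/2}\le c_{k+1}-q_k$. The claim follows.

Give the root its weight $v$ as mass, and let every box share its mass among its children in proportion to their weights. This defines a measure $\mu$ on the set of branches, and hence on $E(\delta)$. By the mass $\mu(\nu)$ of a box or a cluster we mean the mass of the branches through it. If the sum \eqref{eq:children} is always at least $v(\nu)$, then $\mu(\nu)\le v(\nu)$ for all $\nu$.

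\begin{proposition}\label{prop:lower}
Suppose that $\delta$, $L'$, $\ell'$ and $\Phi'$ tend to zero, that $L=o(\ell)$, and that $Z\ge1+\sqrt\delta$ for large $T$. Put
$$\Omega(R)=\log\ell(R)+\sup_{|T-R|\le3\ell(R)}\big(L(T)+|\ell(T)-\ell(R)|+|\Phi(T)-\Phi(R)|\big),$$
so that $\Omega=o(\ell)$. Then every cube $B$ of small side $r=e^{-R}$ satisfies
$$\mu(B)\le r^s\exp\big(\tfrac14\ell(R)-\Phi(R)+O(\Omega(R))\big).$$
\end{proposition}
\begin{proof}
The range $\tau<7L$ contributes at most $7\kappa\delta Le^{o(L)}\le\delta^{2/3}$ to $Z$. Hence \eqref{eq:children} is at least $v(\nu)$, and $\mu(\nu)\le v(\nu)$. By Lemma~\ref{lem:cells}, the total weight of the children in a cluster $K$ of $\nu$ is $(1+O(\delta))\vol(K)$ times a factor depending only on $\nu$. The clusters of $\nu$ have total volume comparable to $\delta\vol(\nu)$. Therefore
\begin{equation}\label{eq:cluster}
\mu(K)=O\big(\vol(K)\,e^{T/2-\Phi(T)+L(T)}\big),
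\end{equation}
where $T$ is the time of $\nu$. We also call it the time of $K$.

Write $\ell=\ell(R)$ and $\Omega=\Omega(R)$. On a branch, let $K$ be the last cluster of time $T\le R+3\Omega$, and let $K'$ be the next one, of time $T'$. Since $T'\le T+\ell(T)$, both times lie within $3\ell$ of $R$, and $T'-T\le\ell+\Omega$. The sides of $K'$ are at most $r$, and those of $K$ are at least $re^{-3\Omega}$.

Two clusters have disjoint interiors unless one descends from the other, and a branch has $O(\ell)$ clusters with time within $3\ell$ of $R$. Each $K$ that meets $B$ contains a cube of side $re^{-3\Omega}$ lying in the tripled cube $3B$. Comparing volumes, we see that at most $e^{O(\Omega)}$ of the clusters $K$ meet $B$.

Fix such a $K$, with its index $j$ and fraction $p/q$, and fix an integer $u$. Consider the clusters $K'$ that follow $K$, meet $B$, and have $u\le T'<u+1$. They have disjoint interiors and lie in $3B$. By \eqref{eq:cell} and admissibility, their $j$th sides lie within distance
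$$2e^{2L(T)-(T+u)/2}\le e^{-u+\ell/2+O(\Omega)}$$
of $p/q$. So their total volume is at most
$$r^ne^{O(\Omega)}\min\big(1,e^{R-u+\ell/2}\big)\le r^ne^{(R-u)/2+\ell/4+O(\Omega)}.$$
By \eqref{eq:cluster} their total mass is at most $r^ne^{R/2+\ell/4-\Phi(R)+O(\Omega)}$. Summing over $K$ and over the $O(\ell)$ values of $u$ finishes the proof.
\end{proof}

\subsection{Subexponential rates}
We prove the case $\beta<\beta_*$ of Theorem~\ref{thm:rates}. In all three cases $L'\to0$ and $S'\to0$.

In case (a) we have $0\le L'\le1/(2T)$ and $S/\sqrt T\to\infty$. Choose $z$ with $\max(\beta,0)<z<1$, and take $\Phi=zS$ and $\ell=a/\delta$. Then $\ell=o(\sqrt T)$, $\ell'\to0$ and $L=o(\ell)$. Moreover $Z\to(1-e^{-z\kappa a})/z$, which exceeds $1$ if $a$ is large. Proposition~\ref{prop:lower} gives $\mu(B)\le r^se^{-(z-o(1))S(R)}$, as required.

The other two cases rest on a computation that will be used for the upper bound as well.

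\begin{lemma}\label{lem:Z}
In cases \textup{(b)} and \textup{(c)}, let $\ell=4aS$ and $\Phi=zS$, with $a>0$ and $z\in\R$. There is a number $z(a)$ such that $\liminf Z>1$ if $z<z(a)$, and $\limsup Z<1$ if $z>z(a)$. Moreover $L=o(S)$ and
$$\beta_*=\sup_{a>0}\,(z(a)-a).$$
\end{lemma}
\begin{proof}
In case (b), $L=O(\log T)$ and $Z$ converges to
$$\Psi(a,z)=\kappa\theta\int_0^{4a}e^{-zu/2}\,du,$$
which decreases strictly from $\infty$ to $0$ as $z$ increases. With $y=2az$, the solutions of $\Psi=1$ are
$$z=2\kappa\theta(1-e^{-y}),\qquad a=\frac{y}{4\kappa\theta(1-e^{-y})},\qquad y\in\R.$$
This gives the formula for $\beta_*$.

In case (c), the monotonicity hypotheses show that $S$ is comparable to $\sqrt{TM}$. Hence $L=M+\frac12\log T=o(S)$ and $S=o(T)$. They also show that $S'=M/S$ varies by a factor $1+o(1)$ on $[T,T+\ell]$. For $z<0$ it follows that
$$Z=\frac{\delta S}{M}\,e^{(4a|z|+o(1))M}=e^{(4a|z|-1+o(1))M}.$$
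As $Z$ decreases in $z$, we get $z(a)=-1/(4a)$. The supremum of $-1/(4a)-a$ is $-1$.
\end{proof}

Given $\beta<\beta_*$, choose $a$ and $z<z(a)$ with $z-a>\beta$. Proposition~\ref{prop:lower} gives
$$\mu(B)\le r^se^{-(z-a-o(1))S(R)}=o\big(r^se^{-\beta S(R)}\big).$$

\subsection{The critical constant}\label{ss:critical}
We show that $\cH^d(D_n(\theta_n/\sqrt t))=\infty$. By monotonicity this covers all $\theta\ge\theta_n$.

Let $\theta=\theta_n$ and $\delta=\theta/\sqrt T$. By the definition of $\theta_n$, the function $\Psi(a,a)=2\kappa\theta(1-e^{-2a^2})/a$ has maximum value $1$, attained at some $a_0>0$. For a small $\xi>0$ put
$$a=a(T)=a_0+\frac\xi{\log T},\qquad\ell=4a\sqrt T,\qquad\Phi=a\sqrt T+T^{1/4}.$$
On $[T,T+\ell]$ we have $2\sqrt T\,\Phi'=a(T)-2\xi(\log T)^{-2}+O(T^{-1/4})$. Since $\partial\Psi/\partial z<0$, and $\Psi(a,a)$ is stationary at $a_0$, there are $C_1,C_2>0$ independent of $\xi$ with
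$$Z=\Psi\big(a,a-2\xi(\log T)^{-2}\big)+O(T^{-1/4})\ge1+\frac{C_1\xi-C_2\xi^2}{(\log T)^2}-O(T^{-1/4}).$$
If $\xi$ is small, this exceeds $1+\sqrt\delta$ for large $T$. Here $\Omega(R)=O(\log R)$, so Proposition~\ref{prop:lower} gives
$$\mu(B)\le r^s\exp\big(-R^{1/4}+O(\log R)\big)=o(r^s).$$

Lemma~\ref{lem:reduce} would now lose a constant factor in the rate, so we argue differently. The construction never uses that heights are integers. We may therefore run it with the rescaled fractions of the Remark in \S\ref{S:Farey}, using any factor $\alpha_j$ in the $j$th coordinate. This gives a set of $\bx\in[0,1]^n$, of infinite $\cH^s$ measure, for which $\Lambda=(\diag(\alpha_j,\alpha_j^{-1})h_{x_j}\Z^2)_j$ satisfies $\Delta(g_t\Lambda)\le\theta/\sqrt T$ at $t=T-L(T)$, for all large $T$. In particular $\Delta(g_t\Lambda)\le\theta/\sqrt{t+1}$ for large $t$. Multiplying the $\Lambda_j$ by lower triangular unipotent matrices changes $\Delta(g_t\Lambda)$ by a factor $1+O(e^{-t})$.

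Thus the fibre of $W=\Pi^{-1}(D_n(\theta/\sqrt t))\cap(P^n\times[0,1]^n)$ over every $\mathbf u\in P^n$ has infinite $\cH^s$ measure. Eilenberg's inequality \cite[2.10.25]{Fe} states that the upper integral of $\cH^s(W_{\mathbf u})$ over a cube in $P^n\cong\R^{2n}$ is at most a constant times the $\cH^{2n+s}$ measure of the part of $W$ above that cube. This part is covered by finitely many open sets on which $\Pi$ is bi-Lipschitz, and the assertion follows.

\subsection{Constant rates}\label{ss:const}
Let $\delta$ be a small constant, and put
$$\eps_0=\kappa\delta\Big(1-\frac{2\kappa\delta L}{n-1}\Big)=(n-1)\Big(\frac6{\pi^2}\delta-\frac{72}{\pi^4}\delta^2L\Big).$$
We show that $\Hdim E(\delta)\ge s+\eps$, where $\eps=\eps_0(1-C_1\delta)$ and $C_1$ is large. The implied constants below are independent of $C_1$, provided $\delta$ is small enough in terms of $C_1$.

Take $\Phi=\eps T$ and $\ell=\delta^{-2}$. By \eqref{eq:children}, the children of a good box $\nu$ have total weight
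\begin{equation}\label{eq:single}
v(\nu)\,\frac{\kappa\delta}\eps\big(1-7\kappa\delta L+O(\delta)\big).
\end{equation}
To obtain the correct second term we must allow some short steps. A \emph{double child} of $\nu$ is obtained as follows.
\begin{itemize}
\item For some $j\ne i$, replace $I_j$ by a cell of height $c'$ at a fraction admissible for $(I_j,c)$, with $1\le\tau=2\log(c'/c)<7L$.
\item For some $k\ne j$, replace $I_k$ by a cell of height $c''$ at a fraction admissible for $(I_k,c')$, with $7L\le2\log(c''/c')\le\ell$.
\item For each $l\ne j,k$, replace $I_l$ by a member of $\cF(I_l,c')$ that misses $A(c)$.
\end{itemize}
We call $(j,k)$ its type. It is a good box contained in $\nu$. The argument of \S\ref{ss:tree}, with $c'$ listed among the heights, shows that branches of the enlarged tree still converge to points of $E(\delta)$.

\textbf{Disjointness.}
For irrational $y\in A(c)$, let $e_c(y)$ be the height of the cell containing $y$ at the fraction determined by $y$. Let $\bx$ have irrational coordinates. If it lies in an ordinary child, then just one coordinate is in $A(c)$, and that coordinate has $e_c\ge c\delta^{-7/2}$. If it lies in a double child, then $e_c(x_j)<c\delta^{-7/2}$. So these two cases exclude each other.

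Two double children containing $\bx$ with the same $j$ have the same $c'$, hence the same $k$, and they coincide. If their first indices differ, their types must be $(j,k)$ and $(k,j)$. Say $c'=e_c(x_j)\le e_c(x_k)$. For the two fractions witnessing $x_k\in A(c)$ and $x_k\in A(c')$, the right side of \eqref{eq:det} is at most $2\delta c'/e_c(x_k)+\delta c/c'\le3\delta$. So the fractions are equal, and $e_{c'}(x_k)=e_c(x_k)<c\delta^{-7/2}$. This contradicts $c''\ge c'\delta^{-7/2}$. Hence all the children, ordinary and double, have disjoint interiors.

\textbf{Weight of the double children.}
A member of $\cF(I_l,c')$ has length at most $2/(\delta c^2)$. If it meets $A(c)$, it therefore lies within $3/(qc)$ of some $p/q\in I_l$ with $q\le\delta c$. With \eqref{eq:discard}, this shows that the allowed members fill a proportion $1-O(\delta)$ of $I_l$.

Fix $j$, $k$ and the first cell. By \eqref{eq:adm} and Lemma~\ref{lem:cells}, summing over the second fraction and its cell multiplies the weight by
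$$\frac6{\pi^2}\frac\delta\eps\big(1+O(\delta L+Y^{-1/2})\big),\qquad Y=\frac{\delta c'}{c(I_k)}\ge2 .$$
For the $n-2$ indices $k\ne i,j$ we have $Y\ge\delta^{-2}$. For $k=i$ we have $Y=\delta e^{\tau/2}$. In that case we count only $\tau\ge2L+C$, with $C$ a large constant, and on this range $\int Y^{-1/2}d\tau=O(1)$. Summing in the same way over the first fraction and its cell, and then over $j$, we find that the double children have total weight at least
$$v(\nu)\,(n-1)\Big(\frac6{\pi^2}\Big)^2\frac{\delta^2}\eps\big(7(n-2)L+5L-O(1)\big)
=v(\nu)\frac{\kappa\delta}\eps\,\kappa\delta\Big(7L-\frac{2L}{n-1}-O(1)\Big).$$
Adding \eqref{eq:single} gives at least $v(\nu)(\eps_0/\eps)(1-O(\delta))$, which is at least $v(\nu)$ if $C_1$ is large.

Distributing mass over the enlarged tree, we get $\mu(\nu)\le v(\nu)$. For the rest of this argument, constants may depend on $\delta$. Time advances by bounded steps, and the sides of every box other than the root are comparable to $e^{-T}$. So $\mu(\nu)=O(e^{-(s+\eps)T})$. The first boxes of time at least $R$ on the various branches have disjoint interiors, and a cube of side $e^{-R}$ meets $O(1)$ of them. Hence $\mu(B)=O(r^{s+\eps})$, and $\Hdim E(\delta)\ge s+\eps$.

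\subsection{Exponential rates}
Let $0<\gamma<\frac14$, $b=1-2\gamma$ and $\lambda_0=b/(1-2\sqrt\gamma)$. The number $\chi$ in \eqref{eq:exp} is less than $1$, and expanding both sides shows that
\begin{equation}\label{eq:identity}
\lambda(\lambda-b)-\chi(\lambda-1)(\lambda+b)=(1-\chi)(\lambda-\lambda_0)^2 .
\end{equation}
Also $b\lambda_0>1$ and $(2b-1)\lambda_0\ge b$. Let $T_k=\lambda_0^kT_0$ with $T_0$ large, and let $c_k=e^{T_k/2}$. The intervals $U_k=[bT_k,\frac12(bT_k+T_{k+1})]$ then do not overlap.

We build two Cantor sets in $\R$, one from the even and one from the odd stages $k\ge0$. Stage $k$ starts from balanced Farey intervals of height comparable to $c_{k-1}$: a single one if $k\le1$, and otherwise those produced at stage $k-2$. In each of them take all interior fractions with $c_k^b/2<q\le c_k^b$. At each of these fractions keep all cells with height in $[2c_{k+1},4c_{k+1}]$. By \eqref{eq:cell}, stage $k$ solves \eqref{eq:E} with $\delta=e^{-\gamma T}$ for $T_k\le T\le T_{k+1}$. So the product of the two sets with $[0,1]^{n-2}$ lies in $E(e^{-\gamma T})$.

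Share mass equally among the fractions, and then equally among their cells. Since $b\lambda_0>1$, Lemma~\ref{lem:count} shows that the number of fractions in each interval is comparable to $c_k^{2b}/c_{k-1}^2$. They are $e^{-bT_k}$-separated, and the number of cells at each is comparable to $c_{k+1}/c_k^b$. So stage $k$ multiplies the ratio of mass to length by $O(e^{|U_k|})$.

Let $m$ be the largest such ratio before stage $k$, and consider an interval of length $e^{-R}$ with $T_{k-1}\le R\le T_{k+1}$. If $R\le bT_k$, counting fractions bounds its mass by $O(me^{-R})$. If $R\in U_k$, it meets the cells of $O(1)$ fractions, and its mass is $O(me^{-bT_k})$. For larger $R$, counting cells gives $O(me^{|U_k|-R})$. It follows that the product measure gives a square of side $e^{-R}$ mass at most
$$\exp\Big(-2R+\Big|[0,R]\cap\bigcup_kU_k\Big|+O(\log R)\Big).$$
The proportion of $[0,R]$ covered by the $U_k$ has its local maxima at their right endpoints. There it is at most
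$$\frac{\lambda_0(\lambda_0-b)}{(\lambda_0-1)(\lambda_0+b)}=\chi .$$
This proves the lower bound in \eqref{eq:exp}.

\section{Coverings by chains}\label{S:Chains}
In this section $\delta$ is small, $0\le L'\le\frac14$, and all boxes have balanced sides. A \emph{successor} of $\nu$ is obtained by replacing one side $I_j$ by a cell of height $c'>c$ at some $p/q\in I_j$ with $q\le\delta c$. The \emph{length} of this step is $\tau=2\log(c'/c)$. A \emph{chain} is a sequence of boxes, each a successor of the one before.

\begin{lemma}
Every $\bx\in E(\delta)$ with irrational coordinates lies in all the boxes of some infinite chain.
\end{lemma}
\begin{proof}
Apply \eqref{eq:E} at a large time, and take the cell at $p/q$ that contains $x_j$. It is balanced and has large height. With intervals between consecutive integers in the other coordinates, it forms a first box. Given a box $\nu\ni\bx$, apply \eqref{eq:E} at the time of $\nu$. Since $x_j$ is irrational, $|qx_j-p|<1/c$. So $p/q\in I_j$ by \eqref{eq:outside}, and the cell at $p/q$ containing $x_j$ has height greater than $c$ by \eqref{eq:cell}.
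\end{proof}

Fix one such chain for each $\bx$. For a function $u\ge0$ of time, let $E(\delta,u)$ be the set of these $\bx$ whose chain satisfies $\tau\le u(T)$ at all but finitely many steps, $T$ being the time at the start of the step. Thus $E(\delta,0)$ is empty. The set $E(\delta,\infty)$ differs from $E(\delta)$ by a subset of countably many hyperplanes, which is negligible in all our upper bounds.

Define a modified weight by
$$w(\nu)=m(\nu)v(\nu),\qquad m(\nu)=\sum_{j=1}^n\rho\big(\delta c/c(I_j)\big).$$
A side of height $c$ contributes nothing to $m(\nu)$. We say that $(\ell,\Phi)$ is \emph{contracting} if there is $\vartheta<1$ such that, for every box $\nu$ of large time, the successors with $\tau\le\ell(T)$ have total weight $\sum w(\nu')\le\vartheta w(\nu)$.

\begin{lemma}\label{lem:contract}
The pair $(\ell,\Phi)$ is contracting in each of the following cases.
\begin{enumerate}
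\item[(i)] $\delta\to0$, $\Phi'\to0$, $\ell\to\infty$ and $\limsup Z<1$.
\item[(ii)] $\delta\to0$ and $Z\to0$.
\item[(iii)] $\delta$ is a small constant, $\ell=\infty$, and $\Phi=\eps T$ with $\eps=\eps_0(1+C_1\delta)$, where $C_1$ is large.
\end{enumerate}
\end{lemma}
\begin{proof}
A successor in the $j$th coordinate has
$$m(\nu')=\sum_{k\ne j}\rho(Y_k(\tau)),\qquad Y_k(\tau)=\delta(T+\tau)e^{\tau/2}c/c(I_k).$$
Suppose that on $(0,\ell]$ this is at most a function $\psi_j$ which is a finite sum of functions, each supported on an interval of length at least $1$ and having $1$-Lipschitz logarithm there. Lemmas~\ref{lem:count} and \ref{lem:cells} then give
\begin{equation}\label{eq:step}
\sum w(\nu')\le(1+O(\delta))\,w(\nu)\,\frac{6\delta}{\pi^2}\max_j\int_0^\ell\psi_j(\tau)e^{\Phi(T)-\Phi(T+\tau)}\,d\tau,
\end{equation}
where the maximum is over those $j$ with $c(I_j)\le2\delta c$. Since $\rho$ is bounded, (ii) follows.

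For (i), fix $\eta>0$. The derivative of $\log Y_k$ is at least $\frac14$. So the bounded function $\rho(Y_k(\tau))$ is at most $1+\eta$ outside an interval whose length is bounded in terms of $\eta$. As $\Phi'\to0$ and $\ell\to\infty$, such an interval carries a proportion $o(1)$ of the integral defining $Z$. Hence \eqref{eq:step} is at most $(1+\eta+o(1))Z\,w(\nu)$.

For (iii) take $\psi_j=\sum_{k\ne j}\rho(Y_k)$. Each term contributes at most $1/\eps+O(1)$ to the integral. One index $k\ne j$ has $c(I_k)=c$. Its term vanishes for $\tau<2L-2\log2$, so it contributes $1/\eps-2L+O(1)$. Thus \eqref{eq:step} is at most
$$(1+O(\delta))\,w(\nu)\,\frac{6\delta}{\pi^2}\Big(\frac{n-1}\eps-2L+O(1)\Big)=w(\nu)\,\frac{\eps_0}\eps\,(1+O(\delta)).$$
As in \S\ref{ss:const}, the implied constant is independent of $C_1$ for small $\delta$, and the claim follows.
\end{proof}

Suppose $(\ell,\Phi)$ is contracting and $\nu_0$ has large time. Summing over all finite chains from $\nu_0$ whose steps satisfy $\tau\le\ell(T)$, and writing $\nu$ for the last box, we get
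\begin{equation}\label{eq:total}
\sum w(\nu)\le w(\nu_0)/(1-\vartheta)<\infty .
\end{equation}
The next lemma covers all the long steps from a box at once.

\begin{lemma}\label{lem:cover}
Let $u\ge0$ and $R\ge T+\max(0,u/2-L)$. The union $B(\nu,u)$ of the successors of $\nu$ with $\tau>u$ can be covered by
$$O\Big(w(\nu)\exp\big(nR+\Phi(T)-L-\tfrac12(T+u)\big)\Big)$$
cubes of side $e^{-R}$.
\end{lemma}
\begin{proof}
For given $j$ and $p/q$, these successors lie in the rectangle obtained on replacing $I_j$ by $\{y:|qy-p|\le2e^{-u/2}/c\}$. This side has length $4e^{-u/2}/(qc)\ge e^{-T-u/2+L}$. So all sides of the rectangle are at least $e^{-R}$, and it is covered by $O(e^{nR})$ times its volume many cubes. By Lemma~\ref{lem:count}, the total volume of the rectangles is $O(m(\nu)\vol(\nu)\,\delta e^{-u/2})$.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $(\ell,\Phi)$ be contracting and let $f$ be a gauge. Let $u\ge0$ and $R\ge T+\max(0,u/2-L)$ be functions of $T$ for which
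$$f(e^{-R})\exp\big(nR+\Phi(T)-L-\tfrac12(T+u)\big)$$
is bounded. Then $\cH^f(E(\delta,\ell)-E(\delta,u))=0$.
\end{proposition}
\begin{proof}
There are countably many boxes. So we may restrict to the points whose chain passes through a given $\nu_0$ of large time and satisfies $\tau\le\ell(T)$ from there on. If such a point is not in $E(\delta,u)$, it lies in $B(\nu,u(T))$ for the last boxes $\nu$ of arbitrarily long chains in \eqref{eq:total}. By Lemma~\ref{lem:cover}, each of these sets has a cover of $f$-cost $O(w(\nu))$. The chains with at least $k$ steps thus give a cover whose cost is bounded by a constant times a tail of \eqref{eq:total}. Its mesh tends to zero with $k\to\infty$, since the heights along a chain are increasing integers.
\end{proof}

\section{Upper bound calculation}\label{S:Upper}
\subsection{Constant rates}\label{ss:packing}
Take $\Phi=\eps T$ as in Lemma~\ref{lem:contract}(iii), and consider the points whose chain passes through a given box $\nu_0$ of large time. Let $R$ be large, and let $\nu$ be the last box of the chain with time $T\le R$. Then the point lies in $B(\nu,R-T)$. By Lemma~\ref{lem:cover} and \eqref{eq:total}, these points can be covered by at most a constant times $e^{(s+\eps)R}$ cubes of side $e^{-R}$, the constant being independent of $R$. So $E(\delta)$ is a countable union of sets of upper box dimension at most $s+\eps$. Together with \S\ref{ss:const}, this proves Theorem~\ref{thm:ends}(i).

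\subsection{Subexponential rates}
Let $\beta>\beta_*$ and $f(r)=r^se^{-\beta S(\log(1/r))}$. With $R=T+u/2$, the hypothesis of Proposition~\ref{prop:upper} holds as soon as
\begin{equation}\label{eq:test}
\Phi(T)-\tfrac14u-\beta S(T+u/2)\quad\text{is bounded above.}
\end{equation}
We shall use the identity
\begin{equation}\label{eq:integral}
\int_0^\infty e^{-y(\sqrt{T+\tau}-\sqrt T)}\,d\tau=\frac{2\sqrt T}y+\frac2{y^2},\qquad y>0 .
\end{equation}

In case (a), take $\ell=\infty$ and $\Phi=zS$ with $1<z<\beta$. Since $\sqrt T\delta(T)$ is nondecreasing,
$$S(T+\tau)-S(T)\ge2\kappa\delta\sqrt T\,\big(\sqrt{T+\tau}-\sqrt T\big).$$
So \eqref{eq:integral} gives $Z\le1/z+O(1/(\delta T))$, and the pair is contracting by Lemma~\ref{lem:contract}(i). Condition \eqref{eq:test} holds with $u=0$, and hence $\cH^f(E(\delta))=0$.

In cases (b) and (c) we lower the cutoff repeatedly. Call $a\ge0$ \emph{sufficient} if $\cH^f(E(\delta)-E(\delta,4aS))=0$. We must show that $0$ is sufficient. Since $S'\to0$, we have $S(T+2aS(T))\sim S(T)$ for each fixed $a$.

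By \eqref{eq:integral} and Lemma~\ref{lem:contract}(i), the pair $(\infty,y\sqrt T)$ is contracting if $y$ is a large constant. As $\sqrt T=O(S)$, condition \eqref{eq:test} holds for $u=4aS$ with $a$ large. So some $a$ is sufficient.

Now put $\eta=(\beta-\beta_*)/3$, and let $a>0$ be sufficient. By Lemmas~\ref{lem:Z} and \ref{lem:contract}(i), the pair $(4aS,(z(a)+\eta)S)$ is contracting. Let $a'=\max(0,a-\eta)$ and $u=4a'S$. The expression in \eqref{eq:test} is at most
$$\big(z(a)-a+2\eta-\beta+o(1)\big)S\le(-\eta+o(1))S .$$
By Proposition~\ref{prop:upper}, $a'$ is sufficient. After finitely many repetitions we reach $0$. This completes the proof of Theorem~\ref{thm:rates}.

If $\theta<\theta_n$, the expression maximised in case (b) is negative for every $y$, so $\beta_*<0$. Taking $\beta=0$, and recalling \S\ref{ss:critical}, we obtain Theorem~\ref{thm:threshold}.

\subsection{Exponential rates}
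Let $\delta=e^{-\gamma T}$ and $f(r)=r^{n-\chi'}$ with $0<\chi'<\chi$. Call $\lambda\ge1+2\gamma$ sufficient if $\cH^f(E(\delta)-E(\delta,(\lambda-1)T))=0$. For $\Phi=-zT$, $u=(\lambda'-1)T$ with $\lambda'\ge1+2\gamma$, and $R=\frac12(\lambda'+b)T$, the hypothesis of Proposition~\ref{prop:upper} reads
\begin{equation}\label{eq:test2}
\tfrac12\chi'(\lambda'+b)-\tfrac12\lambda'-\gamma-z\le0 .
\end{equation}
The pair $(\infty,T)$ is contracting by Lemma~\ref{lem:contract}(ii). Since $\chi'<1$, all large $\lambda'$ are therefore sufficient. Let $\lambda_1$ be the infimum of the sufficient values.

If $\lambda>\lambda_1$ and $0<z<\gamma/(\lambda-1)$, then $((\lambda-1)T,-zT)$ is contracting, again by Lemma~\ref{lem:contract}(ii). At $\lambda'=\lambda_1$ and $z=\gamma/(\lambda_1-1)$, the left side of \eqref{eq:test2} equals
$$\frac12\Big(\chi'(\lambda_1+b)-\frac{\lambda_1(\lambda_1-b)}{\lambda_1-1}\Big),$$
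which is negative by \eqref{eq:identity}. If $\lambda_1>1+2\gamma$, then by continuity some $\lambda'<\lambda_1$ is sufficient, a contradiction. So $\lambda_1=1+2\gamma$, and we may take $z$ close to $\frac12$. Then $\chi'-\frac12-\gamma-z<0$, and Proposition~\ref{prop:upper} applies with $u=0$ and $R=T$. Thus $\cH^f(E(\delta))=0$. This proves \eqref{eq:exp}, and with it Theorem~\ref{thm:ends}(ii).

\subsection{Arbitrary gauges}
\begin{proof}[Proof of Theorem~\ref{thm:gauge}]
Suppose first that $f(r_k)\le r_k^{d+2\eta}$ for some $\eta>0$ and some sequence $r_k\to0$. We have $D(\vhi_n)\subset D_n(\delta)$ for every constant $\delta$. By \S\ref{ss:packing} and Lemma~\ref{lem:reduce}, $D(\vhi_n)$ is therefore a countable union of sets of upper box dimension less than $d+\eta$. Covering each of them at the scales $r_k$ shows that it is $\cH^f$-null.

Otherwise, $F(t)=-\log f(e^{-t})-dt$ satisfies $\limsup F(t)/t\le0$. For $t\ge t_0$, with $t_0$ large, put
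$$\zeta(t)=\sup_{u\ge t}\max\Big(\frac{4F(u)}{\kappa u},\,u^{-1/4}\Big),\qquad\delta(t)=\sup_{t_0\le u\le t}\zeta(u)\sqrt{u/t}.$$
Both functions are nonincreasing and tend to zero, and $\sqrt t\,\delta(t)$ is nondecreasing and tends to infinity. So $\delta$ is a rate as in Theorem~\ref{thm:rates}(a), and $D_n(\delta)\subset D(\vhi_n)$. For $t\ge2t_0$ we have $S(t)\ge\frac12\kappa t\delta(t)\ge2F(t)$, that is, $f\ge f_{1/2}$ near zero. Hence $f_{3/4}/f\to0$, and every set that is $\sigma$-finite for $\cH^f$ is null for $\cH^{f_{3/4}}$. But $\cH^{f_{3/4}}(D_n(\delta))=\infty$ by Theorem~\ref{thm:rates}.
\end{proof}

\begin{thebibliography}{AGMS}
\bibitem[AGMS]{AGMS} J.~An, L.~Guan, A.~Marnat and R.~Shi, \emph{Divergent trajectories on products of homogeneous spaces}, Adv. Math. \textbf{390} (2021), 107910.
\bibitem[BCC]{BCC} Y.~Bugeaud, Y.~Cheung and N.~Chevallier, \emph{Hausdorff dimension and uniform exponents in dimension two}, Math. Proc. Cambridge Philos. Soc. \textbf{167} (2019), 249--284.
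\bibitem[Ch]{Ch} Y.~Cheung, \emph{Hausdorff dimension of the set of points on divergent trajectories of a homogeneous flow on a product space}, Ergodic Theory Dynam. Systems \textbf{27} (2007), 65--85.
\bibitem[CC]{CC} Y.~Cheung and N.~Chevallier, \emph{Hausdorff dimension of singular vectors}, Duke Math. J. \textbf{165} (2016), 2273--2329.
\bibitem[DFSU]{DFSU} T.~Das, L.~Fishman, D.~Simmons and M.~Urba\'nski, \emph{A variational principle in the parametric geometry of numbers}, Adv. Math. \textbf{437} (2024), 109435.
\bibitem[Fe]{Fe} H.~Federer, \emph{Geometric Measure Theory}, Springer, 1969.
\bibitem[GW]{GW} L.~Guan and C.~Wu, \emph{Singular points for cone actions on the product of certain homogeneous spaces}, arXiv:2607.15669.
\bibitem[He]{He} D.~Hensley, \emph{Continued fraction Cantor sets, Hausdorff dimension, and functional analysis}, J. Number Theory \textbf{40} (1992), 336--358.
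\bibitem[Ya]{Ya} L.~Yang, \emph{Hausdorff dimension of divergent diagonal geodesics on product of finite-volume hyperbolic spaces}, Ergodic Theory Dynam. Systems \textbf{39} (2019), 1401--1439.
\bibitem[YZ]{YZ} B.~Yang and T.~Zhu, \emph{Exponent of convergence for Hausdorff dimension of Dirichlet-improvable vectors}, arXiv:2609.35009.
\end{thebibliography}

\end{document}
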